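# A Sharp Threshold for Certifying Power Flow Solvability in Distribution Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-point certificates for the AC power flow equations are sufficient conditions, so their failure says nothing. This paper gives a two-sided certificate for arbitrary lossy networks of PQ buses. To each solution we attach a loop gain, the spectral norm of the impedance matrix scaled by the load admittances. At most one solution has gain below one. Whether a solution with gain at most $1-\epsilon$ exists is characterized exactly by a monotone problem on a convex set, and a polynomial-time algorithm either certifies a solution of gain below one or excludes gain at most $1-\epsilon$. The certified region contains those of Cui and Sun and of their predecessors, and can be unboundedly larger. The threshold is sharp: solvability is NP-hard on radial feeders whose solutions all have gain at most $1+\epsilon$ and nearly nominal voltage magnitudes. We also strengthen the base-point certificate of Nguyen, Dvijotham, Yu and Turitsyn, and bound the gap to the true loadability limit of radial feeders.

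## I. Introduction

A distribution system loses long-term voltage stability when its injections leave the set on which the power flow equations have a solution. With uncertain renewable generation, operators need to recognize this set without relying on the convergence of a local solver.

Fixed-point theorems are the main source of such guarantees. Banach's theorem was used in [2], [3]. Nguyen, Dvijotham, Yu and Turitsyn [1] used Brouwer's theorem to obtain a convex set of solvable injections around any regular base point, without uniqueness; see also [4] and the convex restrictions in [6], [7]. The strongest closed-form certificate of existence and uniqueness that we know is that of Cui and Sun [5], which dominates those of [2]–[4]. A pointwise condition for a nonsingular Jacobian was given in [8] and extended to subtrees in [9].

All of these conditions are one-sided. Exact criteria are available for special networks, such as trees with a uniform $R/X$ ratio [10] and DC grids [11]. Dvijotham, Low and Chertkov [12] proposed using a monotone variational inequality either to find a solution in a given domain or to exclude one. For lossy networks, their domain has to be computed by a moment relaxation. Feasibility is known to be NP-hard in models with fixed voltage magnitudes and line limits [13], [14], but the model of [1] has neither.

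In this work we take the magnitudes of the load admittances as the unknowns. In logarithmic coordinates the equations become monotone on an explicit convex domain, for every network, and the strategy of [12] applies. One would like a tractable necessary and sufficient condition with no restriction on the domain. We show that none exists unless P = NP, and that hardness begins at the boundary of our domain.

We consider one slack bus and constant-power buses, on a radial or meshed network with arbitrary $R/X$ ratios and injections of either sign. Operational limits and discrete controls are not modeled. The results are analytical, and no simulations are reported.

The paper is organized as follows. Section II defines the loop gain. Section III proves the two-sided certificate, gives explicit convex regions, and compares them with earlier work. Section IV treats long-term stability and loadability limits. Section V shows that the threshold cannot be raised.

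## II. Background and notation

Products, quotients, moduli, exponentials and inequalities of vectors are entrywise. We write $[x]$ for the diagonal matrix of $x$, $|A|$ for the matrix of moduli, $\rho$ for the spectral radius, and $\mathbf j=\sqrt{-1}$. An unmarked norm is Euclidean or spectral.

Let $Z=Z^T$ be the impedance matrix of the $n$ PQ buses, and let $E$ be the no-load voltage, with all $E_i\ne0$. In [1], $E=\mathbf 1$ in per-unit. A *solution* for the injection $S\in\mathbb C^n$ is a vector $V$ without zero entries such that

$$V=E+Z(\bar S/\bar V).\tag{1}$$

It is *regular* if the real-linear map $u\mapsto u+Z[\bar S/\bar V^2]\bar u$ is invertible.

For $d\ge 0$, define

$$\kappa(d)=\big\|[\sqrt d]\,Z\,[\sqrt d]\big\|.$$

The *loop gain* of a solution is $\kappa(d)$ at $d=|S|/|V|^2$, the vector of load admittance magnitudes. A solution is *subcritical* if its gain is less than $1$. We denote by $\mathcal S$ the set of injections that have a subcritical solution.

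The function $\kappa$ is nondecreasing and homogeneous of degree one. For $d,d'>0$,

$$\kappa(d)\le\rho(|Z|[d]),\qquad \kappa(\sqrt{dd'})^2\le\kappa(d)\kappa(d').\tag{2}$$

The first inequality follows by taking moduli in a symmetric matrix, and it also holds for $d\ge0$. For the second, put $m=\sqrt{dd'}$. Then $\kappa(m)^2=\rho([m]Z[m]Z^*)$, and this matrix is similar to $([\sqrt d]Z[\sqrt d])([\sqrt{d'}]Z^*[\sqrt{d'}])$. Thus the sublevel sets of $x\mapsto\kappa(e^x)$ are convex. Convexity of this kind is familiar in robust control [15].

We also use the change of variables of [1]. Given a reference profile $W$ without zero entries, put

$$y=W/V-\mathbf 1,\qquad \zeta=[W]^{-1}Z[\bar S/\bar W],\qquad \eta=\big(E+Z(\bar S/\bar W)\big)/W-\mathbf 1 .$$

Equation (1) becomes $\mathbf 1/(\mathbf 1+y)=\mathbf 1+\eta+\zeta\bar y$, that is,

$$y=-(\mathbf 1+y)(\eta+\zeta\bar y).\tag{3}$$

No solution of (3) has $y_i=-1$, so (1) and (3) are equivalent. We repeatedly use Brouwer's theorem: a continuous self-map of a nonempty compact convex subset of Euclidean space has a fixed point.

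## III. Solvability certificates

Fix $S$. A bus with $S_i=0$ draws no current and can be deleted from (1), so for Theorem 1 we assume that all $S_i\neq0$. Put $\omega=\bar S/|S|$. For $x\in\mathbb R^n$ with $\kappa(e^x)<1$, replace each injection by a constant admittance of magnitude $e^{x_i}$ and the same power factor. The voltage and the power mismatch of this linear circuit are

$$V(x)=(\mathbf I-Z[\omega e^x])^{-1}E,\qquad F(x)=e^x|V(x)|^2-|S|.$$

The inverse exists because $Z[\omega e^x]$ is similar to $T=[e^{x/2}]Z[e^{x/2}][\omega]$, whose norm is $\kappa(e^x)$. Since $\bar S/\bar V=\omega\,|S|\,V/|V|^2$, the zeros of $F$ correspond exactly to the subcritical solutions, through $e^x=|S|/|V|^2$.

Lemma 1 in the Appendix gives an explicit integer $R$ such that every subcritical solution has $\|x\|_\infty\le R-1$. For $1/2\le k<1$, define the nonempty compact convex set

$$K_k=\{x\in[-R,R]^n:\ \kappa(e^x)\le k\}.$$

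Our central result is the following.

**Theorem 1.**

(a) *The gains of two distinct solutions of (1) have product at least $1$. In particular, there is at most one subcritical solution. It is regular.*

(b) *There is a point $\hat x\in K_k$ such that*

$$F(\hat x)^T(x-\hat x)\ge0\quad\text{for all }x\in K_k,\tag{4}$$

*and $F$ is monotone on $K_k$. For any such $\hat x$, equation (1) has a solution of gain at most $k$ **if and only if** $F(\hat x)=0$. In that case the solution is $V(\hat x)$.*

(c) *Given rational $Z,E,S$ and $\epsilon\in(0,1/2]$, an algorithm running in time polynomial in their bit length does one of two things. Either it certifies that $S\in\mathcal S$ and computes the subcritical solution to relative accuracy $\epsilon$, or it certifies that no solution has gain at most $1-\epsilon$.*

*Proof (Theorem 1).* (a) Let $V,V'$ be solutions, with admittance magnitudes $d,d'$, and put $u=V-V'$. Then

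$$u=-Z[\bar S/(\bar V\bar V')]\,\bar u .$$

The diagonal factor has modulus $m=\sqrt{dd'}$, so $\|\sqrt m\,u\|\le\kappa(m)\|\sqrt m\,u\|$. If $u\ne0$, then $\kappa(m)\ge1$, and (2) gives $\kappa(d)\kappa(d')\ge1$. The same estimate with $V'=V$, applied to a vector $u$ in the kernel of the linearization, proves regularity.

(b) Write $d=e^x$ and $v=\sqrt d\,V(x)$. Then $v=\sqrt d\,E+Tv$ and $F=|v|^2-|S|$. Differentiate in a real direction $\dot x=\xi$, and put $q=\sqrt d\,(\xi V+\dot V)$. From $V=E+Z(\omega dV)$ we get $\sqrt d\,\dot V=Tq$. Hence

$$\xi v=q-Tq,\qquad 2\dot v=q+Tq,\qquad \dot F=\operatorname{Re}\big(\bar v\,(q+Tq)\big).$$

Since $\xi$ is real,

$$\xi^T\dot F=\operatorname{Re}\,(q-Tq)^*(q+Tq)=\|q\|^2-\|Tq\|^2 .\tag{5}$$

On $K_k$, the right side is at least $(1-k)\|q\|^2$. We also have $\|\dot F\|\le2\|v\|\,\|q\|$ and $\|v\|\le e^{R/2}\|E\|/(1-k)$. Therefore

$$\xi^T\dot F\ge\mu\|\dot F\|^2,\qquad \mu=\frac{(1-k)^3e^{-R}}{4\|E\|^2}.$$

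Integrating along a segment in $K_k$ and applying Jensen's inequality gives

$$(F(x)-F(x'))^T(x-x')\ge\mu\,\|F(x)-F(x')\|^2\qquad(x,x'\in K_k).\tag{6}$$

This proves monotonicity.

Let $\Pi$ be the Euclidean projection onto $K_k$. The map $x\mapsto\Pi(x-F(x))$ has a fixed point, and every fixed point satisfies (4). A solution of gain at most $k$ gives a zero $x^*\in K_k$ of $F$. By (6) and (4),

$$\mu\|F(\hat x)\|^2\le F(\hat x)^T(\hat x-x^*)\le0,$$

so $F(\hat x)=0$. Conversely, if $F(\hat x)=0$, then $V(\hat x)$ is a solution of gain at most $k$. It is the only one by (a).

Part (c) is proved in Appendix B. ∎

Condition (4) is not a closed formula in $S$. The next result exhausts $\mathcal S$ by closed-form convex regions. It adapts a square-root criterion of [4] to the norm that defines the gain.

**Theorem 2.** *Fix a reference profile $W$, a vector $\sigma>0$, and $\theta>0$ with $\theta\ge\kappa(\sigma/|W|^2)$. Put $\|y\|_\sigma=\|\sqrt\sigma\,y\|/\min_i\sqrt{\sigma_i}$. Every $S$ in the convex set defined by*

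$$|S|\le\sigma,\qquad \sqrt\theta+\sqrt{\|\eta\|_\sigma}<1\tag{7}$$

*has a subcritical solution, and this solution satisfies $\|W/V-\mathbf 1\|_\infty\le\sqrt{\|\eta\|_\sigma/\theta}$. The union of the sets (7) is $\mathcal S$.*

*Proof (Theorem 2).* The set is convex because $\eta$ is real-affine in $S$. We have $\|y\|_\infty\le\|y\|_\sigma$ and $\|\zeta\bar y\|_\sigma\le\theta\|y\|_\sigma$. Let $\nu=\|\eta\|_\sigma$ and $r=\sqrt{\nu/\theta}$. On the ball $\|y\|_\sigma\le r$, the right side of (3) has norm at most

$$(1+r)(\nu+\theta r)=r(\sqrt\theta+\sqrt\nu)^2\le r .$$

Brouwer's theorem gives a solution. Since $|W/V|\le1+r$, its gain is at most $(1+r)^2\theta=(\sqrt\theta+\sqrt\nu)^2<1$.

Conversely, if $V$ is subcritical, take $W=V$ and $\sigma$ slightly larger than $|S|$. Then $\eta=0$ and we may choose $\theta<1$. ∎

The main theorem of [1] also allows base points that are not subcritical. The following entrywise version, in the spirit of [6], strengthens it at every regular base point and adds uniqueness.

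Let $V_\star$ be a regular solution for $S_\star$, and take $W=V_\star$. Let $\zeta_\star$ be the value of $\zeta$ at $S_\star$, and put $\Delta=\zeta-\zeta_\star$, so that $\eta=\Delta\mathbf 1$. Write the inverse of $y\mapsto y+\zeta_\star\bar y$ as $\alpha\mapsto M\alpha+N\bar\alpha$. Define

$$a=M\eta+N\bar\eta,\quad B_1=M[\eta]+N\bar\Delta,\quad B_2=M\Delta+N[\bar\eta],\quad C=|M|+|N|,$$

$$\Psi(r)=|a|+(|B_1|+|B_2|)\,r+C\,[r]\,|\zeta|\,r\qquad(r\in\mathbb R^n_{\ge0}).$$

**Theorem 3.** *If $\Psi(r)\le r$, then (1) has a solution with $|V_\star/V-\mathbf 1|\le r$. If $\Psi(r)<r$, it is the only such solution. For fixed $r$, both conditions are convex in $S$.*

*Proof (Theorem 3).* Equation (3) is equivalent to $y=\Phi(y)$, where

$$\Phi(y)=-a-B_1y-B_2\bar y-M[y]\zeta\bar y-N[\bar y]\bar\zeta y .$$

Since $|\Phi(y)|\le\Psi(|y|)$ and $\Psi$ is nondecreasing, Brouwer's theorem applies on $\{|y|\le r\}$. Each entry of $\Psi(r)$ is a nonnegative combination of moduli of real-affine functions of $S$, which gives convexity.

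Suppose $\Psi(r)<r$. The iterates $\Psi^m(r)$ decrease to a fixed point $s$ of $\Psi$, and every solution with $|y|\le r$ satisfies $|y|\le s$. Put $p=r-s>0$. As $\Psi$ has nonnegative coefficients,

$$\Psi'(s)p\le\Psi(r)-\Psi(s)<p,$$

so $\rho(\Psi'(s))<1$. Two such solutions satisfy $|y-y'|\le\Psi'(s)|y-y'|$, and hence coincide. ∎

In this notation, the hypothesis of [1, Theorem 2] is

$$\|a\|_\infty/r+\|C\|_\infty\|\zeta\|_\infty r+\|B_1\|_\infty+\|B_2\|_\infty\le1$$

for a scalar $r>0$. It implies $\Psi(r\mathbf 1)\le r\mathbf 1$, and its strict form implies uniqueness.

We now compare $\mathcal S$ with earlier regions. Put

$$\xi_i=\sum_j|\zeta_{ij}|,\qquad \gamma_i=2(\xi_i-\operatorname{Re}\eta_i)-\xi_i^2-|\eta_i|^2.$$

With our sign convention and $W=E$, the condition of Cui and Sun [5] is

$$\max_i\gamma_i+2\|\xi\|_\infty\|\eta\|_\infty<1,\qquad \|\xi\|_\infty-\|\eta\|_\infty\le1 .\tag{8}$$

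**Proposition 1.** *For any reference profile $W$, each of the following implies $S\in\mathcal S$:*

1. *the map $G(y)=\mathbf 1/(\mathbf 1+\eta+\zeta\bar y)-\mathbf 1$ is defined on a closed polydisc and sends it into its interior;*
2. *condition (8) holds;*
3. *some solution satisfies $|Z|\,|S/V|<|V|$, the condition of [8].*

*Moreover, $\mathcal S$ can contain an entire ray on which (8), with $W=E$, certifies only a bounded segment.*

The proof is in Appendix D. By the comparison in [5], $\mathcal S$ also contains the no-load region of [3], and its closure contains that of [4]. The special-case criteria of [10], [11] and the domains of [12] use phase information, and we do not claim to contain them.

## IV. Applications

### A. Screening for stable equilibria

The screening procedure of [1] solves the power flow at a seed injection and reuses the resulting region for nearby injections. Theorem 1(c) handles a seed without an initial guess, and its negative answer is a proof. A positive answer supplies a reference profile for Theorem 2.

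The certified equilibria are also stable. Consider the admittance form of load recovery (cf. [16]),

$$\tau_i\dot x_i=-F_i(x),$$

in which each load adjusts its admittance until it reaches its prescribed power.

**Corollary 1.** *A subcritical solution is a locally exponentially stable equilibrium of these dynamics for all time constants $\tau_i>0$.*

*Proof.* At the equilibrium $x^*$, the vector $v$ has no zero entry, so $\xi\neq0$ implies $q\ne0$ in (5). The Jacobian of $F$ therefore has positive definite symmetric part. Hence $\sum_i\tau_i(x_i-x_i^*)^2$ is a strict Lyapunov function for the linearization. ∎

### B. Certified loadability limits

It was observed in [1] that the estimated boundary nearly meets the true one when the load power factors match the $R/X$ ratios. No bound on the gap was obtained for large feeders. For $\mathcal S$, the gap is at most of fourth order in the angular mismatch, whatever the size of the feeder.

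**Theorem 4.** *Consider a radial network without shunts, with $E=\mathbf 1$. Suppose that all line impedances $z_i$ and all demands $-S_i$ lie in one sector of the complex plane of opening $\phi<\pi/2$. Let $\lambda_R$ be the supremum of the $\lambda$ for which $\lambda S$ is solvable, and put $\beta=\cos\phi\cos(\phi/2)$. Then $\lambda S\in\mathcal S$ whenever*

$$0<\lambda<\big(1-(1-\beta)^2\big)\lambda_R .$$

The proof is in Appendix C. The factor is at least $1-\frac{25}{64}\phi^4$. For $\phi=20^\circ$, $30^\circ$ and $45^\circ$ it exceeds $99.4\%$, $97.3\%$ and $87.9\%$, respectively. For $\phi=0$ the certified and true limits coincide.

## V. Analytical studies

### A. A toy example and the singular boundary

For one PQ bus with $E=1$, equation (1) reads $|V|^2-\bar V=z\bar S$. In general,

$$|w|^2-\bar w=c\iff \operatorname{Im}w=\operatorname{Im}c,\quad (\operatorname{Re}w-\tfrac12)^2=\tfrac14+\operatorname{Re}c-(\operatorname{Im}c)^2 .\tag{9}$$

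The gain is $|V-1|/|V|$, which is below $1$ exactly when $\operatorname{Re}V>1/2$. Thus $\mathcal S$ is the whole interior of the solvability region. Just inside its boundary there are two solutions, and both gains are arbitrarily close to $1$. The constant in Theorem 1(a) is therefore optimal.

Singular states occur at gain $1$ in larger networks too.

**Proposition 2.** *Let $d>0$, and suppose that the largest singular value of $H=[\sqrt d]Z[\sqrt d]$ is simple and equal to $1$. Then there are currents $I$ and voltages $V=E+ZI$, with $|I|=d|V|$, at which the map $I\mapsto V\bar I$ has a singular derivative.*

*Proof.* Takagi's factorization [19] gives an orthonormal basis with $H\bar a_m=s_ma_m$ and $1=s_1>s_2\ge\dots\ge0$. Write $\sqrt d\,E=\sum_m e_ma_m$, and choose $|\alpha|=1$ with $e_1\in\mathbf j\alpha\mathbb R$.

In this basis, the equation $v=\sqrt d\,E+\alpha^2H\bar v$ splits into $v_m-\alpha^2s_m\bar v_m=e_m$. This is solvable for $m>1$ because $s_m<1$, and for $m=1$ by $v_1=e_1/2$. Put $V=v/\sqrt d$ and $I=\alpha^2d\bar V$, so that $V=E+ZI$.

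The perturbation $\delta I=\mathbf j\alpha\sqrt d\,\bar a_1$ produces $\delta V=\mathbf j\alpha a_1/\sqrt d$. Then $\delta I=-\alpha^2d\,\overline{\delta V}$, and so $\delta V\,\bar I+V\,\overline{\delta I}=0$. ∎

### B. Beyond the threshold

**Theorem 5.** *For every fixed $\epsilon>0$, deciding whether (1) has a solution is NP-hard. This holds for radial networks of depth two with $E=\mathbf 1$, no shunts, and positive resistances and reactances, in which every solution has gain at most $1+\epsilon$ and satisfies $1-\epsilon\le|V_i|\le1+\epsilon$.*

As in [13], we encode a number problem in a star. Here the discrete choices come from the equations themselves, since no inequality constraints are available.

*Proof (Theorem 5).* We reduce from PARTITION: given positive integers $a_1,\dots,a_m$ with sum $A$, decide whether $\Sigma=\sum_k\varsigma_ka_k$ vanishes for some signs $\varsigma_k=\pm1$.

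Fix a small rational $b>0$, depending only on $\epsilon$, and a rational $t$ with $|t-\sqrt3/2|\le b$. All implied constants below are absolute. Put

$$U_\circ=\tfrac12+\mathbf jt,\qquad c_\circ=t^2-\tfrac14+\mathbf jt,\qquad c_L=|U_\circ|^2(c_\circ+b^2),$$

$$z=1+\mathbf j,\qquad\psi=2t+\mathbf j,\qquad\delta=b^2/A,\qquad g=b^4/A .$$

Join the slack bus to a hub by the impedance $z_h=\psi z$, and join the hub to leaf $k$ by $z_k=z/(\delta a_k)$. All these impedances have positive real and imaginary parts. Define the injections by

$$z_k\bar S_k=c_L,\qquad z_h\bar S_h=c_\circ+g^2+\psi\delta A\big(\tfrac12|U_\circ|^2-\mathbf j\operatorname{Im}c_L\big).$$

The data are rational and have polynomial length.

Let $U$ be the hub voltage and $Uw_k$ the leaf voltages. The equation at leaf $k$ is $|w_k|^2-\bar w_k=c_L/|U|^2$. By (9), it is equivalent to $w_k=\frac12+\varsigma_kp+\mathbf jq$ for some sign $\varsigma_k$, where $p\geq0$ and

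$$q=\frac{\operatorname{Im}c_L}{|U|^2},\qquad p^2=\frac14+\frac{\operatorname{Re}c_L}{|U|^2}-q^2 .$$

The equation at the hub is

$$|U|^2-\bar U=z_h\bar S_h+\psi\delta|U|^2\sum_ka_k(w_k-1)=c_\circ+g^2+\psi\tau,$$

where

$$\tau=\delta|U|^2p\,\Sigma-\tfrac12\delta A\big(|U|^2-|U_\circ|^2\big)$$

is real. By (9), this says $\operatorname{Im}U=t+\tau$ and $(\operatorname{Re}U-\frac12)^2=g^2-\tau^2$. Equivalently,

$$|U-U_\circ|=g,\qquad\operatorname{Im}(U-U_\circ)=\tau .\tag{10}$$

On the circle $|U-U_\circ|=g$, we have $q=t+O(g)$ and $p^2=b^2+O(g)$. For small $b$, therefore, $p$ is real and lies in $[b/2,2b]$. The second term of $\tau$ is $O(b^2g)$.

If a solution exists, then $|\tau|\le g$, so $|\Sigma|=O(g/(\delta b))=O(b)$. As $\Sigma$ is an integer, $\Sigma=0$. Conversely, choose signs with $\Sigma=0$. Then $|\tau|<g$ on the circle, while $\operatorname{Im}(U-U_\circ)$ runs from $-g$ to $g$. The intermediate value theorem gives a point satisfying (10), and hence a solution.

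Finally, every solution has $|U|=1+O(b)$ and $|w_k|=1+O(b)$. Since $|c_\circ|=|U_\circ|^2$, it also has

$$|z_h|d_h=1+O(b),\qquad |z_k|d_k=1+O(b),\qquad \sum_kd_k=O(b^2).$$

The matrix $[\sqrt d]Z[\sqrt d]$ equals $z_h\sqrt d\,\sqrt d^{\,T}+\operatorname{diag}(0,z_1d_1,\dots,z_md_m)$. It is thus within $O(b)$, in norm, of $\operatorname{diag}(z_hd_h,z_1d_1,\dots,z_md_m)$. The gain is $1+O(b)$, and a sufficiently small $b$ completes the proof. ∎

Unless P = NP, then, no sound polynomial-time certificate accepts every injection that has a solution of gain at most $1+\epsilon$. Theorem 1(c) provides such a certificate for gain at most $1-\epsilon$.

## VI. Conclusions and future work

Loop gain one separates two regimes of the PQ power flow problem. Below it, the solution is unique, stable under load recovery, and characterized by a tractable necessary and sufficient condition. Arbitrarily close above it, uniqueness fails and existence is NP-hard to decide, even on trees.

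Three questions remain. The algorithm of Theorem 1(c) uses the ellipsoid method, and a practical implementation has not been studied. Theorem 5 gives weak NP-hardness and concerns the existence of any solution, so it does not settle the complexity of finding a *stable* solution above the threshold. Finally, voltage-controlled buses are not covered.

## Appendix

### A. A priori bounds

**Lemma 1.** *If all $S_i\ne0$, a subcritical solution satisfies $d_-\le d_i\le d_+$, where*

$$d_+=\frac{4\|S\|_1}{\min_i|E_i|^2},\qquad d_-=\frac{\min_i|S_i|}{\big(\|E\|_\infty+\|Z\|_\infty\sqrt{d_+\|S\|_\infty}\big)^2}.$$

*Proof.* The vector $v=\sqrt d\,V$ has $\|v\|^2=\|S\|_1$ and $\sqrt d\,E=v-Tv$. Hence $\|\sqrt d\,E\|\le2\|v\|$, which gives the upper bound. The currents have magnitudes $\sqrt{d_i|S_i|}$. Inserting this into (1) bounds $|V_i|$ and gives the lower bound. ∎

We take an integer $R\ge1+\max|\log d_\pm|$ with $e^{2-R}\|Z\|\le1/2$. It can be chosen polynomial in the input length, and $K_k$ then contains the cube $[-R,2-R]^n$.

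### B. Proof of Theorem 1(c)

Put $k=1-\epsilon/2$ and $\theta=1-\epsilon/4$.

*Stopping rule.* Suppose $x\in K_k$ and $\|F(x)\|\le\delta\le\frac12\min_i|S_i|$. Take $W=V(x)$, $\sigma=|S|$, $v=e^{x/2}W$ and $t=|S|/|v|^2$. Then

$$\delta':=\|t-\mathbf 1\|_\infty\le2\delta/\min_i|S_i|,\qquad \kappa(\sigma/|W|^2)=\kappa(te^x)\le(1+\delta')k .$$

Also $\eta=[W]^{-1}Z\big(\omega e^x(t-\mathbf 1)W\big)$, so

$$\|\sqrt\sigma\,\eta\|\le\sqrt{1+\delta'}\,\big\|T\big((t-\mathbf 1)v\big)\big\|\le2\delta'\sqrt{\|S\|_1}.$$

Choose $\delta$, with polynomially many bits, so that $\delta'\le\epsilon/4$ and $\|\eta\|_\sigma\le\epsilon^2/100$. Then (7) holds. Theorem 2 certifies a subcritical solution with $\|W/V-\mathbf 1\|_\infty\le\epsilon$.

*Cuts.* Run the ellipsoid method from a ball containing $[-R,R]^n$. At a center $x\notin K_k$, separate $x$ from $K_k$. At a center $x\in K_k$, stop if $\|F(x)\|\le\delta$, and otherwise keep the half-space $\{x':F(x)^T(x'-x)\le0\}$.

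Suppose that a solution of gain at most $1-\epsilon$ exists, with coordinates $x^*$. Let $\mathcal B$ be the ball about $x^*$ of radius $\varrho=\min(\epsilon,\mu\delta)/4$. Monotonicity and homogeneity of $\kappa$, together with Lemma 1, give $\mathcal B\subset K_k$. If $\|F(x)\|>\delta$ and $x'\in\mathcal B$, then (6) gives

$$F(x)^T(x'-x)\le\|F(x)\|\big(\varrho-\mu\|F(x)\|\big)\le-\tfrac34\mu\delta^2 .$$

Thus no cut removes a point of $\mathcal B$. After $O(n^2\log(nR/\varrho))$ steps the ellipsoid has smaller volume than $\mathcal B$. If the method has not stopped by then, no such solution exists.

*Precision.* Near $K_k$, both $F$ and $\kappa(e^x)$ can be evaluated to any number of bits in polynomial time. Their Lipschitz constants are at most $2^{\mathrm{poly}}$, and the tests above have slack at least $2^{-\mathrm{poly}}$. Since $K_k$ contains a known cube, weak membership yields weak separation in polynomial time [17, Ch. 4]. The finite-precision central-cut ellipsoid method [17, Theorem 3.2.1] therefore applies. ∎

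### C. Proof of Theorem 4

Remove unloaded subtrees. By rescaling, it suffices to assume that $S$ is solvable and to prove $\tau S\in\mathcal S$ for $0<\tau<1-(1-\beta)^2$.

Put $s=-S$, $c=\cos\phi$ and $c'=\cos(\phi/2)$. Line $i$ joins bus $i$ to its parent $i^-$, and $r_i=|z_i|$. Write $k\succ i$ if $k$ is strictly downstream of $i$.

*Step 1: a solution at loading $\tau$.* Define the linear maps

$$f_i(\tau,\ell)=\tau\sum_{k\succeq i}s_k+\sum_{k\succ i}z_k\ell_k,\qquad D_i(\tau,\ell)=\sum_{k\preceq i}\big(2\operatorname{Re}(\bar z_kf_k)+r_k^2\ell_k\big).$$

By the branch flow equations [18], solutions for $\tau S$ correspond to vectors $\ell\ge0$ with $v=\mathbf 1-D>0$ and $\ell=|f|^2/v$. Here $v=|V|^2$, the entries of $\ell$ are the squared line currents, and $f_i$ is the power arriving at bus $i$.

The sector hypothesis makes $|f|^2$ and $D$ nondecreasing in $\ell$, with $D\ge0$. Let $(\ell^1,f^1,v^1)$ be a solution at loading $1$. The increasing map $\ell\mapsto|f(\tau,\ell)|^2/(\mathbf 1-D(\tau,\ell))$ sends $\tau\ell^1$ to a vector at most $\tau^2\ell^1$. Iterating from zero gives a solution $(\ell,f,v)$ at loading $\tau$, with $v\le\mathbf 1$ and $u:=\tau\ell^1-\ell\ge0$.

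*Step 2: an inequality for $u$.* Put

$$g=|f|/v>0,\qquad P_i=\sum_{k\succ i}r_ku_k,\qquad w_i=\sum_{k\preceq i}(2r_kP_k+r_k^2u_k).$$

By linearity and the sector hypothesis,

$$\tau|f^1|=|f+f(0,u)|\ge|f|+cP,\qquad \tau v^1=v-(1-\tau)-D(0,u)\le v-(1-\tau)-cw .$$

The arithmetic–geometric mean inequality gives $\beta^2\ell^1+g^2v^1\ge2\beta g|f^1|$. Multiply by $\tau$ and use $\ell=g|f|=g^2v$:

$$\beta^2u\ \ge\ 2\beta c\,gP+c\,g^2w+g^2\big(1-\tau-(1-\beta)^2v\big)\ >\ 2\beta c\,gP+c\,g^2w .\tag{11}$$

*Step 3: a resistive comparison circuit.* Give line $i$ the resistance $r_i$, connect bus $i$ to ground by the conductance $d_i=\tau|s_i|/v_i$, and hold the slack bus at $1$. Let $U_i>0$ be the voltages and $J_i>0$ the line currents. The input conductance of the subtree at $i$ is $\hat g_i=J_i/U_i$.

Dirichlet's principle, tested with the AC voltages $V/V_i$, gives

$$\hat g_iv_i\le\sum_{k\succeq i}\tau|s_k|+\sum_{k\succ i}r_k\ell_k\le|f_i|/c' .$$

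The last step projects onto the bisector of the sector. Thus $g\ge c'\hat g$. Since $\beta=cc'$, inequality (11) yields

$$u>2\hat gP+\hat g^2w .\tag{12}$$

*Step 4: the gain.* Put $p_i=w_i/(2U_i)$, with $p_0=0$, and

$$\iota_i=(p_i-p_{i^-})/r_i,\qquad \chi_i=u_i-2J_i\iota_i .$$

From $w_i-w_{i^-}=2r_iP_i+r_i^2u_i$ and $U_{i^-}=U_i+r_iJ_i$ we obtain

$$P_i=U_i\iota_i-J_ip_i-\tfrac12r_i\chi_i,\qquad P_i+r_iu_i=U_{i^-}\iota_i-J_ip_{i^-}+\tfrac12r_i\chi_i .$$

The first identity turns (12) into $(1+\hat g_ir_i)\chi_i>0$, so $\chi>0$.

Now sum over the children $k$ of $i$, using $P_i=\sum_k(P_k+r_ku_k)$ and $J_i-\sum_kJ_k=d_iU_i$. This gives

$$U_i\Big(\iota_i-\sum_k\iota_k-d_ip_i\Big)=\tfrac12\Big(r_i\chi_i+\sum_kr_k\chi_k\Big)>0 .$$

Hence $Lp>dp$, where $L$ is the grounded Laplacian of the resistances $r_i$. The entries of $L^{-1}$ and $Z$ are the sums of $r_k$ and $z_k$, respectively, along common paths from the slack bus. So $L^{-1}\ge|Z|$, and $p>|Z|[d]p\ge0$. By (2), $\kappa(d)\le\rho(|Z|[d])<1$. ∎

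### D. Theoretical comparison with earlier certificates

*Proof (Proposition 1).* **Case 1.** Let the polydisc have center $c$ and radii $r$. Brouwer's theorem gives an interior fixed point $y$, and hence a solution $V$.

The Schwarz–Pick lemma [20] states that a holomorphic $f$ from the unit polydisc to the unit disc satisfies

$$\sum_j(1-|z_j|^2)|\partial_jf|\le1-|f|^2 .$$

Rescaling $f$ shows that the inequality is strict if $\sup|f|<1$. Apply it to the conjugate of $(G_i-c_i)/r_i$. With $p_j=(r_j^2-|y_j-c_j|^2)/r_j>0$, we obtain

$$\sum_j\frac{|W_i|}{|V_i|^2}\,|Z_{ij}|\,\frac{|S_j|}{|W_j|}\,p_j<p_i .$$

The matrix on the left has the same spectral radius as $|Z|[d]$. The solution is therefore subcritical by (2).

**Case 2.** We verify case 1; the invariant polydisc is that of [5]. If $\eta=0$, then $W$ is a solution, and (8) forces $\|\xi\|_\infty<1$, which bounds its gain. The case $\xi=0$ is immediate.

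Otherwise, put $r^2=\|\eta\|_\infty/\|\xi\|_\infty$ and $h=1-r^2$. Condition (8) gives

$$|\eta_i|^2/r^2+r^2\xi_i^2+\gamma_i<1,\qquad h\xi_i\le1 .\tag{13}$$

If $\|y\|_\infty\le r$, then $u=\eta_i+(\zeta\bar y)_i$ satisfies $|u-\eta_i|\le r\xi_i$. We need $|u|<r|1+u|$.

For $h=0$, this follows from (13), which then reads $2\xi_i<1+2\operatorname{Re}\eta_i$. For $h\ne0$, we have the identity

$$|u|^2-r^2|1+u|^2=h^{-1}\big(|hu-r^2|^2-r^2\big),$$

and the first inequality of (13) is equivalent to

$$h^{-1}\big(|h\eta_i-r^2|^2-r^2(1-h\xi_i)^2\big)<0 .$$

The triangle inequality now gives $|hu-r^2|<r$ if $h>0$, and $|hu-r^2|>r$ if $h<0$. In both cases $|u|<r|1+u|$.

**Case 3.** The hypothesis says $|Z|[d]|V|<|V|$, so (2) applies.

**The ray.** Take a resistive network with $Z=L^{-1}$, $E=\mathbf 1$ and real $S>0$. The function

$$\tfrac12(V-\mathbf 1)^TL(V-\mathbf 1)-\sum_iS_i\log V_i$$

has a minimizer on $V>0$, and this minimizer solves (1). It satisfies $Z(S/V)=V-\mathbf 1<V$, so it is subcritical by case 3. Thus $\mathcal S$ contains the whole positive orthant.

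For $W=E$, we have $\eta=\xi=ZS$, and (8) reads $2(\max_i\xi_i^2-\min_i\xi_i^2)<1$. Unless $ZS$ is constant, this fails for all large multiples of $S$. ∎
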